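\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\A}{\mathcal{A}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tuple}[1]{\langle #1\rangle}
\newcommand{\Max}{\mathit{max}}
\newcommand{\PSpace}{\textsc{PSpace}}
\newcommand{\coNP}{\textsc{coNP}}
\newcommand{\NL}{\textsc{NL}}

\title{A Short Proof that Universality of Confluent,\\
Self-Loop Deterministic Partially Ordered NFAs is Hard}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A partially ordered NFA never returns to a state that it has left. Such automata are
called ptNFAs if they are also complete, confluent and self-loop deterministic, and then
they recognize exactly the piecewise testable languages. Masopust and Kr\"otzsch proved
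that it is \PSpace-complete to decide whether a ptNFA accepts every word, provided that
the alphabet is part of the input. Their proof encodes Turing machine computations along
an exponentially long word that is supplied by an auxiliary automaton. We give a short,
direct reduction from quantified Boolean formulas. The whole automaton is defined by one
table with six entries, and each direction of correctness is one induction on the
quantifier prefix.
\end{abstract}

\section{Introduction}

The Straubing-Th\'erien hierarchy classifies first-order definable languages by
quantifier alternation, and its low levels can be described by automata that have no
cycles other than self-loops. These \emph{partially ordered NFAs} (poNFAs) recognize
level~$3/2$, as shown by Schwentick, Th\'erien and Vollmer~\cite{STV}. If no letter allows
a choice between staying in a state and leaving it, we obtain the \emph{self-loop
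deterministic} poNFAs (rpoNFAs), which recognize the $\mathcal R$-trivial
languages~\cite{KMT}. Requiring completeness and confluence as well gives the
\emph{ptNFAs}~\cite{M16,MK21}. They recognize level~$1$, Simon's piecewise testable
languages~\cite{Simon}.

An automaton is \emph{universal} if it rejects no word over its alphabet.
Table~\ref{tab:known} shows how hard this is to decide for the above classes. We are
concerned with the strongest lower bound in the last column, the \PSpace-hardness for
ptNFAs, which is due to Masopust and Kr\"otzsch~\cite{MK17}.

\begin{table}[ht]
\centering
\caption{Classes for which universality is complete; see~\cite{KMT,M16,MK17,MK21}}
\label{tab:known}
\smallskip
\begin{tabular}{r|c|c|l}
 & $|\Sigma|=1$ & fixed $|\Sigma|\ge2$ & $\Sigma$ part of the input\\ \hline
ptNFA  & \NL   & \coNP   & \PSpace\ (Theorem~\ref{thm:main})\\
rpoNFA & \NL   & \coNP   & \PSpace\\
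poNFA  & \NL   & \PSpace & \PSpace\\
NFA    & \coNP & \PSpace & \PSpace
\end{tabular}
\end{table}

The proofs of this bound that we know of, in~\cite{MK17} and in its conference and
journal versions~\cite{MK18,MK21}, extend the proof for rpoNFAs by Kr\"otzsch, Masopust
and Thomazo~\cite{KMT}. They first build a ptNFA that rejects a single word of exponential
length. A run of a Turing machine is written on a second track along this word. Automata
that detect the various errors in the run are then attached to the first automaton, and
each of them is completed in a way that preserves confluence.

Our proof needs no machine encoding, no second track and no auxiliary automaton. We
translate a quantified Boolean formula into a ptNFA that rejects some word exactly if the
formula is true. Apart from the \PSpace-hardness of quantified Boolean formulas and
Savitch's theorem, the argument is self-contained.

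Several ingredients come from earlier work. Following each clause along a partial
assignment is the classical way to show \coNP-hardness for expressions without
stars~\cite{SM}. Unfolding a quantified formula into a tree is a standard device in
\PSpace-hardness proofs; see, e.g.,~\cite{Lueck,Lohrey}. Ordered alphabets, in which a
state loops on all letters on one side of a threshold, are used to obtain exponential
behavior of poNFAs in~\cite{KMT,M16,MK17}. Finally, the idea of achieving confluence by
sending unwanted paths to non-accepting states that depend on the letter just read is
from Masopust and Kr\"otzsch~\cite{MK17}. Our contribution is a reduction in which the
states that check the clauses also enforce the traversal of the tree, so that nothing
has to be synchronized or repaired afterwards.

\section{Preliminaries}

We write an NFA as $\A=(Q,\Sigma,\cdot,I,F)$, where $I$ and $F$ are the sets of initial
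and accepting states, and $S\cdot w$ is the set of states reachable from $S\subseteq Q$
under the word $w$. A word $w$ is \emph{rejected from} $S$ if $S\cdot w\cap F=\emptyset$.
Thus $\A$ is universal if and only if no word is rejected from $I$. The NFA is
\emph{complete} if no set $q\cdot a$ with $q\in Q$ and $a\in\Sigma$ is empty, and
\emph{partially ordered} if its reachability relation is antisymmetric.

We use the following theorem of Stockmeyer and Meyer~\cite{SM,Stockmeyer}. It is
\PSpace-complete to decide the truth of a closed formula
\begin{equation}\label{eq:qbf}
  \Phi=\forall x_1\exists y_1\cdots\forall x_n\exists y_n\ (C_1\wedge\dots\wedge C_m),
\end{equation}
where $n,m\ge1$, the variables range over $\{0,1\}$, and each $C_j$ is a \emph{clause},
that is, a disjunction of literals. (Strict alternation is obtained by inserting unused
variables.)

For $1\le i\le n+1$, an \emph{assignment of level $i$} is a word
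$\alpha\in\{0,1\}^{2(i-1)}$ listing values for $x_1,y_1,\dots,x_{i-1},y_{i-1}$. Let
$\Phi_\alpha$ be the result of deleting the quantifiers of these variables from $\Phi$
and substituting the values. In particular, $\Phi_\eps=\Phi$. A clause is \emph{open}
under $\alpha$ if $\alpha$ makes none of its literals true. If no clause is open, then
$\Phi_\alpha$ is true, and for $i=n+1$ the converse holds too. For $i\le n$, the formula
$\Phi_\alpha$ is true if and only if for each $b\in\{0,1\}$ there is $c\in\{0,1\}$ such
that $\Phi_{\alpha bc}$ is true.

\section{Universality of ptNFAs}

A \emph{ptNFA} is a complete, partially ordered NFA with the following two properties.
\begin{description}
\item[Self-loop determinism:] whenever $q\in q\cdot a$, we have $q\cdot a=\{q\}$.
\item[Confluence:] whenever $p\in q\cdot a$ and $p'\in q\cdot a'$ for letters $a,a'$,
  possibly equal, some $w\in\{a,a'\}^*$ satisfies $p\cdot w\cap p'\cdot w\ne\emptyset$.
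\end{description}
In~\cite{M16,MK17}, these two are replaced by the \emph{unique maximal state} (UMS)
property. Let $\Sigma(q)$ be the set of letters on the self-loops of $q$. The property
requires each state $q$ to be the only maximal state, with respect to reachability, of
its weakly connected component in the graph of all transitions labeled by $\Sigma(q)$.
The two definitions are equivalent~\cite{MK21}. We do not need this fact, since both are
easy to verify for our automaton.

\begin{theorem}[Masopust and Kr\"otzsch]\label{thm:main}
Deciding whether a given ptNFA is universal is \PSpace-complete. Hardness holds even for
ptNFAs that have fewer letters than states.
\end{theorem}

The idea is that a rejected word lists, in depth-first order, the moves of a winning
strategy for the existential player of $\Phi$. A letter chooses values for one pair
$x_i,y_i$. Each open clause is represented by two accepting states, one waiting for a
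move with $x_i=1$ and one waiting for a move with $x_i=0$. There are two things to
arrange.
\begin{description}
\item[(i)] The open clauses must be remembered for the branch $x_i=0$ while the branch
  $x_i=1$ is explored. Self-loops do this. A word that skips a branch, or ends with an
  open clause, is accepted.
\item[(ii)] A path must stop accepting once its clause is satisfied. A rejecting sink
  would destroy confluence, because there is also an accepting sink. We use non-accepting
  \emph{idle} states instead. They can reach the accepting sink, but never do so during a
  depth-first traversal.
\end{description}

We now define the automaton $\A_\Phi$ for the formula~\eqref{eq:qbf}. A \emph{rank} is a
pair $(i,b)$ with $1\le i\le n$ and $b\in\{0,1\}$. Ranks are ordered lexicographically:
\[
  (1,0)<(1,1)<(2,0)<(2,1)<\dots<(n,0)<(n,1).
\]
The letters are the triples $\tuple{i,b,c}$ with $1\le i\le n$ and $b,c\in\{0,1\}$. The
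letter $\tuple{i,b,c}$ has rank $(i,b)$, and it \emph{satisfies} a clause $C$ if setting
$x_i=b$ and $y_i=c$ makes a literal of $C$ true.

For every rank $r$, there is a \emph{clause state} $q^C_r$ for each clause $C$ and one
\emph{idle state} $d_r$; these states have rank $r$. There is one further state, $\Max$.
All states except the idle ones are accepting. We put
\[
  N(C,i)=\{q^C_{i,0},\,q^C_{i,1}\}\quad\text{for } 1\le i\le n,
  \qquad N(C,n+1)=\{\Max\},
\]
and let $I$ be the union of the sets $N(C,1)$ over all clauses $C$. State $\Max$ has a
self-loop under every letter and no other outgoing transition. The remaining transitions
under a letter $a$ of rank $s=(i,b)$ are given by the following table.
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|c|c|c}
   & r<s & r=s & r>s\\ \hline
 q^C_r\cdot a & \{q^C_r\} &
   \begin{array}{cl}
     \{d_s\} & \text{if $a$ satisfies $C$}\\
     N(C,i+1) & \text{otherwise}
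   \end{array}
   & \{\Max\}\\ \hline
 d_r\cdot a & \{d_r\} & \{\Max\} & \{d_s\}
\end{array}
\]

\begin{lemma}\label{lem:pt}
The automaton $\A_\Phi$ is a ptNFA in the sense of both definitions.
\end{lemma}
\begin{proof}
Completeness and self-loop determinism are visible in the table. List the clause states
by increasing rank, then the idle states by decreasing rank, and finally $\Max$. Every
transition that is not a self-loop goes forward in this list, so $\A_\Phi$ is partially
ordered.

Let $U_s$ consist of $\Max$ and all states of rank at least $s$. A letter $a$ of rank $s$
fixes each state outside $U_s$. It takes a state of $U_s$ only to $\Max$, to $d_s$, or to
clause states of rank greater than $s$, and a second $a$ takes all of these to $\Max$.
Hence
\begin{equation}\label{eq:U}
  U_s\cdot a\subseteq U_s \qquad\text{and}\qquad
  p\cdot aa=\{\Max\}\ \text{ for all } p\in U_s .
\end{equation}

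For confluence, let $p\in q\cdot a$ and $p'\in q\cdot a'$, where $a$ and $a'$ have ranks
$s\le s'$. If $q\notin U_s$, then $p=p'=q$. If $q\in U_s$, then $p\in U_s$, and either
$p'=q$ or $p'\in U_{s'}\subseteq U_s$. So $aa$ takes both $p$ and $p'$ to $\Max$.

For the UMS property, let $q$ have rank $r$. A letter of $\Sigma(q)$ has a rank $s>r$, and
each of its transitions that is not a self-loop has both ends in $U_s$. As $q\notin U_s$,
state $q$ is alone in its component. For $q=\Max$, all letters are in $\Sigma(q)$, and
every state reaches $\Max$ by~\eqref{eq:U} with $s=(1,0)$.
\end{proof}

For an assignment $\alpha$ of level $i$, let $S_\alpha$ be the union of the sets $N(C,i)$
over the clauses $C$ that are open under $\alpha$. Then $S_\eps=I$. For $i\le n$, we have
$S_\alpha=S_\alpha^0\cup S_\alpha^1$, where
$S_\alpha^b=\{q^C_{i,b}\mid C\text{ is open under }\alpha\}$. A clause is open under
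$\alpha bc$ if and only if it is open under $\alpha$ and is not satisfied by
$\tuple{i,b,c}$. The middle column of the table therefore gives
\begin{equation}\label{eq:step}
  S_{\alpha bc}\ \subseteq\ S_\alpha^b\cdot\tuple{i,b,c}\ \subseteq\
  S_{\alpha bc}\cup\{d_{i,b}\}.
\end{equation}
The two inclusions yield the two directions of the reduction.

\begin{lemma}\label{lem:sound}
If some word is rejected from $S_\alpha$, then $\Phi_\alpha$ is true.
\end{lemma}
\begin{proof}
We use downward induction on the level $i$ of $\alpha$. Let $w$ be rejected from
$S_\alpha$. If no clause is open under $\alpha$, then $\Phi_\alpha$ is true, so assume
that some clause is open. Then $i\le n$, since otherwise $S_\alpha=\{\Max\}$, from which
no word is rejected.

Fix $b\in\{0,1\}$. The set $S_\alpha^b$ is nonempty, its states are accepting, and they
are fixed by all letters of rank greater than $(i,b)$. So $w$ contains a letter of rank at
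most $(i,b)$. Write $w=uav$, where $a$ is the first such letter; then
$S_\alpha^b\cdot u=S_\alpha^b$. If the rank of $a$ were less than $(i,b)$, then $w$ would
lead from $S_\alpha^b$ to $\Max$. Hence $a=\tuple{i,b,c}$ for some $c$. By the first
inclusion of~\eqref{eq:step}, the word $v$ is rejected from $S_{\alpha bc}$, and so
$\Phi_{\alpha bc}$ is true by induction. Since $b$ was arbitrary, $\Phi_\alpha$ is true.
\end{proof}

Let $D_i$ be the set of idle states $d_{j,b}$ with $j\ge i$, and let $\Sigma_i$ be the set
of letters $\tuple{j,b,c}$ with $j\ge i$.

\begin{lemma}\label{lem:complete}
If $\alpha$ has level $i$ and $\Phi_\alpha$ is true, then $S_\alpha\cdot w\subseteq D_i$
for some $w\in\Sigma_i^*$.
\end{lemma}
\begin{proof}
We again use downward induction on $i$. For $i=n+1$, no clause is open, so
$S_\alpha=\emptyset$ and we take $w=\eps$. Let $i\le n$. For each $b\in\{0,1\}$, choose
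$c_b$ such that $\Phi_{\alpha bc_b}$ is true. By induction, there is
$w_b\in\Sigma_{i+1}^*$ with $S_{\alpha bc_b}\cdot w_b\subseteq D_{i+1}$. Let
\[
  w=\tuple{i,1,c_1}\,w_1\,\tuple{i,0,c_0}\,w_0 .
\]
Writing $S\xrightarrow{u}T$ for $S\cdot u\subseteq T$, we have
\begin{align*}
  S_\alpha^0\cup S_\alpha^1
  &\xrightarrow{\tuple{i,1,c_1}} S_\alpha^0\cup\{d_{i,1}\}\cup S_{\alpha 1c_1}
   \xrightarrow{\ w_1\ } S_\alpha^0\cup\{d_{i,1}\}\cup D_{i+1}\\
  &\xrightarrow{\tuple{i,0,c_0}} \{d_{i,0}\}\cup S_{\alpha 0c_0}
   \xrightarrow{\ w_0\ } \{d_{i,0}\}\cup D_{i+1}\ \subseteq\ D_i .
\end{align*}
The first and third steps use the second inclusion of~\eqref{eq:step}. In addition, the
letter $\tuple{i,1,c_1}$ fixes $S_\alpha^0$, and the letter $\tuple{i,0,c_0}$ takes
$d_{i,1}$ and all states of $D_{i+1}$ to $d_{i,0}$. The second and fourth steps use the
choice of $w_b$ and the fact that the letters of $\Sigma_{i+1}$ fix all states of rank
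$(i,0)$ or $(i,1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
A rejected word of any NFA can be guessed letter by letter while storing only the current
set of states. By Savitch's theorem~\cite{Savitch} and the closure of \PSpace\ under
complement, universality is in \PSpace.

For hardness, the automaton $\A_\Phi$ has $4n$ letters and $2n(m+1)+1>4n$ states, and it
can be written down from $\Phi$ in logarithmic space. It is a ptNFA by
Lemma~\ref{lem:pt}. Since $I=S_\eps$ and idle states are non-accepting,
Lemmas~\ref{lem:sound} and~\ref{lem:complete} with $\alpha=\eps$ show that $\A_\Phi$ is
universal if and only if $\Phi$ is false. Falsity of~\eqref{eq:qbf} is \PSpace-hard, again
by closure under complement.
\end{proof}

\section{Discussion}

Every ptNFA is an rpoNFA, so the same reduction proves the \PSpace-hardness result
of~\cite{KMT} for rpoNFAs. As $\Sigma^*$ is recognized by a one-state ptNFA, it also gives
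the known lower bounds for inclusion and equivalence of ptNFAs. The other consequences of
Theorem~\ref{thm:main} drawn in~\cite{MK17,MK21}, such as the hardness of $k$-piecewise
testability, follow from it as they do there.

The construction also shows where the hardness comes from. For a fixed alphabet,
universality of ptNFAs is in \coNP~\cite{M16,KMT}, and it is also in \coNP\ for unions of
partially ordered DFAs over arbitrary alphabets~\cite{MK21}. A reduction must therefore
use both a growing alphabet and nondeterministic transitions, unless \coNP\ equals
\PSpace. In $\A_\Phi$, each has a single task. The alphabet names the depth of the
recursion, so that self-loops can preserve pending clauses during deeper calls. The only
nondeterministic transitions are those to the two states of a set $N(C,i)$, which stand
for the two values of the universal variable $x_i$.

\end{document}
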